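# A SHORT PROOF OF POSTERIOR PROPRIETY FOR SEPARABLE GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

Paulo (2005) states that the reference, independence Jeffreys and Jeffreys-rule priors yield proper posteriors for a Gaussian process with separable correlation observed on a product design. We give a short proof, in which the likelihood and the priors are bounded on the whole parameter space at once and the normalizing integral is dominated by a product of one-dimensional integrals. The original statement needs two qualifications. A null set of data must be excluded, and the claim about the Jeffreys-rule prior is false for one type of four-point model. We show that neither qualification can be avoided, and prove the theorem in every other case.

**1. Introduction.** This paper concerns Theorem 3.6 of Paulo (2005). It asserts that, for a separable Gaussian process with range parameters $\boldsymbol\xi$, the prior $\pi(\boldsymbol\xi)/(\sigma^2)^a$ has a proper posterior whenever $a>1/2$ and $\pi(\boldsymbol\xi)$ comes from the reference prior or from either of two Jeffreys priors. Such priors are used in the emulation of computer models, so an easily checked proof has practical as well as theoretical value.

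The subject goes back to Berger, De Oliveira and Sansó (2001), who treat a single range parameter by expanding the likelihood and the priors as the correlation matrix degenerates. Paulo carries this approach to several parameters. He expands the matrices entering the likelihood, computes the entries of the information matrices, and splits the parameter space according to which coordinates are small. Ren, Sun and Sahu (2013) relax his conditions on the mean, starting from the same type of expansion; for their work we rely on the accounts in Muré (2021) and Gu and De Oliveira (2025). Gu, Wang and Berger (2018) study the reference prior on other designs. Their expansions require a nonsingular $n\times n$ leading matrix for each coordinate, which a grid does not provide. Muré (2021) handles smooth correlation functions with one range parameter.

Our argument rests on the observation that an interaction contrast of highest order is insensitive to the limit $\mathbf{11}'$ of every Kronecker factor of the correlation matrix. The Cauchy–Schwarz inequality, applied to one such contrast, bounds the residual sum of squares for all $\boldsymbol\xi$ simultaneously. This removes the multivariate expansions, the trace formulas and the splitting into regions.

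Several ingredients are borrowed. The rank-one inversion in Lemma 3.1 is from Berger, De Oliveira and Sansó (2001). The use of the Kronecker determinant formula, and the bounding of an information determinant by its diagonal, are Paulo's. Muré (2021) compares the residual sum of squares with a smallest eigenvalue, for data outside a hyperplane, and this is the nearest precedent for our likelihood bound.

Section 2 recalls the priors. Section 3 gives the assumptions, the bounds on the likelihood and on the priors, and then the theorem together with the counterexample that accounts for its qualifications. All proofs are in the Appendix.

**2. Notation and the priors.** Let $\mathbf y$ be an observation from $\mathsf N(\mathbf X\theta,\sigma^2\boldsymbol\Sigma)$. Here $\mathbf X\in\mathbb R^n$ is nonzero, $\theta\in\mathbb R$, and the correlation matrix $\boldsymbol\Sigma$ depends on $\boldsymbol\xi\in(0,\infty)^r$. The prior is

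$$\pi(\theta,\sigma^2,\boldsymbol\xi)\propto\pi(\boldsymbol\xi)/(\sigma^2)^a. \tag{2.1}$$

Write $\dot{\boldsymbol\Sigma}^0=\boldsymbol\Sigma$ and $\dot{\boldsymbol\Sigma}^k=\partial\boldsymbol\Sigma/\partial\xi_k$ for $1\le k\le r$, and put

$$\mathbf Q=\boldsymbol\Sigma^{-1}-\frac{\boldsymbol\Sigma^{-1}\mathbf X\mathbf X'\boldsymbol\Sigma^{-1}}{\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X}.$$

The information matrices (2.7) and (2.10) of Paulo (2005) are

$$I_R=\big[\operatorname{tr}\dot{\boldsymbol\Sigma}^j\mathbf Q\dot{\boldsymbol\Sigma}^k\mathbf Q\big]_{j,k=0}^r,\qquad I_J=\big[\operatorname{tr}\dot{\boldsymbol\Sigma}^j\boldsymbol\Sigma^{-1}\dot{\boldsymbol\Sigma}^k\boldsymbol\Sigma^{-1}\big]_{j,k=0}^r,$$

and the three choices of $\pi(\boldsymbol\xi)$ are

$$\pi^R=|I_R|^{1/2},\qquad \pi^{J1}=|I_J|^{1/2},\qquad \pi^{J2}=(\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X)^{1/2}\,\pi^{J1}.$$

With $a=1$, $1$ and $3/2$, respectively, they give the reference, independence Jeffreys and Jeffreys-rule priors.

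Set $b=(n-3+2a)/2$ and

$$S^2=\mathbf y'\mathbf Q\mathbf y=\min_\theta\,(\mathbf y-\mathbf X\theta)'\boldsymbol\Sigma^{-1}(\mathbf y-\mathbf X\theta). \tag{2.2}$$

Suppose that $b>0$ and that $\mathbf y$ is not a multiple of $\mathbf X$. A normal integral in $\theta$ and a gamma integral in $1/\sigma^2$ then leave, up to a constant, the integrated likelihood

$$L^I=|\boldsymbol\Sigma|^{-1/2}(\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X)^{-1/2}(S^2)^{-b}. \tag{2.3}$$

Propriety of the posterior means that $0<\int L^I\pi(\boldsymbol\xi)\,d\boldsymbol\xi<\infty$.

We use $\|\cdot\|$ for the spectral norm and $\mathbf 1$ for a vector of ones. The notation $f\lesssim g$ means that $f\le Cg$ for a constant $C$ that does not depend on $\boldsymbol\xi$, although it may depend on $\mathbf y$.

**3. Propriety of the posterior.** We construct a function $T(\boldsymbol\xi)$ such that the likelihood is bounded by a positive power of $T$, while every positive power of $T$ is integrable against $\pi^R$ and $\pi^{J1}$.

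3.1. *The separable setting.* The following conditions are in force throughout.

ASSUMPTION $\mathcal B1$. We have $r\ge2$, $\boldsymbol\Sigma=\bigotimes_{k=1}^r\boldsymbol\Sigma_k(\xi_k)$ and $\mathbf X=\bigotimes_{k=1}^r\mathbf X_k$, with $\mathbf X_k\in\mathbb R^{n_k}$ and $n_k\ge2$. Each $\boldsymbol\Sigma_k$ is a positive definite $n_k\times n_k$ correlation matrix, has a derivative $\dot{\boldsymbol\Sigma}_k$, and tends to $\mathbf I$ as $\xi_k\to\infty$.

ASSUMPTION $\mathcal B2$. As $\xi_k\to0$,

$$\boldsymbol\Sigma_k=\mathbf{11}'+\nu(\xi_k)(\mathbf D_k+o(1)),\qquad \dot{\boldsymbol\Sigma}_k=\nu'(\xi_k)(\mathbf D_k+o(1)).$$

Here $\mathbf D_k$ is nonsingular with $\mathbf 1'\mathbf D_k^{-1}\mathbf 1\ne0$. The function $\nu$ is positive and differentiable, $\nu(0+)=0$, and $\nu'\neq0$ near the origin.

ASSUMPTION $\mathcal B3$. For every $\delta>0$, $\|\dot{\boldsymbol\Sigma}_k\|$ is integrable on $[\delta,\infty)$.

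These ask no more than Paulo's Assumptions $\mathcal A1$–$\mathcal A8$.

- $\mathcal B1$ follows from $\mathcal A1$–$\mathcal A3$, $\mathcal A8$ and his standing conditions on the model.
- $\mathcal B2$ follows from $\mathcal A4$, from $\mathcal A5$ (which divides by $\nu'$), and from the first of the three conditions in $\mathcal A6$. The other two are not needed. The relation $\nu(0+)=0$, which he also uses, expresses continuity of the correlation function at the origin.
- $\mathcal B3$ is $\mathcal A7$ in the form used in his proof.

Fix $\delta>0$ so small that, on $(0,\delta]$, $\nu'$ does not vanish and every $\dot{\boldsymbol\Sigma}_k/\nu'$ is bounded. By Darboux's theorem $\nu'$ has constant sign there, and the sign is positive because $\nu>0=\nu(0+)$. Define

$$t_k=\frac{\nu(\min\{\xi_k,\delta\})}{\nu(\delta)}\in(0,1],\qquad T=t_1\cdots t_r.$$

All the asymptotic analysis needed for propriety is contained in one univariate lemma.

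LEMMA 3.1. *On the whole range $0<\xi_k<\infty$,*

$$\|\boldsymbol\Sigma_k-\mathbf{11}'\|\lesssim t_k,\qquad \|\boldsymbol\Sigma_k^{-1}\|\lesssim t_k^{-1}. \tag{3.1}$$

*Moreover, for every $\varepsilon>0$,*

$$\int_0^\infty t_k^{\varepsilon-1}\|\dot{\boldsymbol\Sigma}_k\|\,d\xi_k<\infty. \tag{3.2}$$

This is proved in Appendix A.2.

3.2. *Bounds on the integrated likelihood.* Let $V$ be the space of interaction contrasts of highest order, that is, the span of the vectors $\bigotimes_k\mathbf u_k$ with $\mathbf 1'\mathbf u_k=0$ for all $k$. Call the model *confounded* if no nonzero vector of $V$ is orthogonal to $\mathbf X$.

Since $\dim V=\prod_k(n_k-1)$, confounding occurs exactly when every $n_k$ equals 2 and no $\mathbf X_k$ is a multiple of $\mathbf 1$. In that case $V$ is spanned by $\mathbf w=\bigotimes_k(1,-1)'$, and $\mathbf w'\mathbf X\ne0$. We then let $\mathbf w_k$ be the vector obtained from $\mathbf w$ on replacing its $k$th factor by a nonzero vector orthogonal to $\mathbf X_k$.

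Call the data *nondegenerate* if

- in an unconfounded model, $\mathbf u'\mathbf y\ne0$ for some $\mathbf u\in V$ with $\mathbf u'\mathbf X=0$;
- in a confounded model, $\mathbf w_k'\mathbf y\ne0$ for every $k$.

Degenerate data lie in a finite union of hyperplanes, and so have probability zero at every parameter value. Multiples of $\mathbf X$ are degenerate. For $r=2$ and a constant mean, nondegeneracy says that the two-way table of observations is not exactly additive.

PROPOSITION 3.2. *Let $m=\min_k n/n_k$, so that $m\geq 2$, and let $\mathbf y$ be nondegenerate. Then $|\boldsymbol\Sigma|\gtrsim T^{n-m}$, and:*

(a) *in an unconfounded model, $\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X\gtrsim1$ and $S^2\gtrsim T^{-1}$;*

(b) *in a confounded model, $\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X\gtrsim T^{-1}$ and $S^2\gtrsim T^{-(1-1/r)}$.*

This is proved in Appendix A.3.

3.3. *Bounds on the priors.* The extra factor in $\pi^{J2}$ cancels the middle factor of (2.3), so only the other two priors need attention.

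PROPOSITION 3.3. *Let $\pi$ be $\pi^R$ or $\pi^{J1}$. Then $\int T^\varepsilon\pi(\boldsymbol\xi)\,d\boldsymbol\xi<\infty$ for every $\varepsilon>0$, and $\pi(\boldsymbol\xi)>0$ when all the $\xi_k$ are small enough.*

This is proved in Appendix A.4.

3.4. *The propriety theorem.* Combining the two propositions gives Paulo's theorem in its corrected form.

THEOREM 3.4. *Suppose that Assumptions $\mathcal B1$–$\mathcal B3$ hold, that $a>1/2$, and that $\pi(\boldsymbol\xi)$ is $\pi^R$, $\pi^{J1}$ or $\pi^{J2}$. The posterior under* (2.1) *is proper for all nondegenerate $\mathbf y$, and hence almost surely, unless*

$$\pi=\pi^{J2},\quad a\le3/2,\quad r=2\quad\text{and the model is confounded}. \tag{3.3}$$

This is proved in Appendix A.5. The values $a=1$ and $a=3/2$ give the cases of practical interest.

COROLLARY 3.5. *The reference and independence Jeffreys posteriors are almost surely proper. So is the Jeffreys-rule posterior, except in a confounded $2\times2$ model.*

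The next result shows that both qualifications are needed.

PROPOSITION 3.6. *Let $r=2$, $n_1=n_2=2$, $\pi=\pi^{J2}$ and $1/2<a\le3/2$, and put $\mathbf w=(1,-1,-1,1)'$. If $\mathbf w'(\mathbf y-\mathbf X\theta)=0$ for some $\theta$, then the posterior is improper.*

This is also proved in Appendix A.5. With a constant mean, the hypothesis on $\mathbf y$ describes precisely the degenerate data. In a confounded model it always holds, so under (3.3) the posterior is improper for *every* $\mathbf y$.

The case (3.3) does occur under Paulo's assumptions. Take the correlation function $e^{-d\xi}$, the design $\{1,2\}\times\{1,2\}$ and the mean $\theta x_1x_2$. Then $\nu(\xi)=\xi$, $\mathbf X_k=(1,2)'$ and $\mathbf D_k=\mathbf D_k^{-1}=\mathbf I-\mathbf{11}'$. Assumption $\mathcal A6$ holds because

$$\mathbf 1'\mathbf D_k^{-1}\mathbf 1=-2,\qquad \mathbf X_k'\mathbf D_k^{-1}\mathbf X_k=-4,\qquad \frac{(\mathbf 1'\mathbf D_k^{-1}\mathbf X_k)^2}{\mathbf X_k'\mathbf D_k^{-1}\mathbf X_k}=-\frac94\ne-2,$$

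and the remaining assumptions are immediate.

3.5. *Discussion and extensions.* Both qualifications trace back to one step in the proof of Proposition 3.3 of Paulo (2005). The matrix $\mathbf G_k=\lim_{\xi_k\to0}\nu(\xi_k)\boldsymbol\Sigma_k^{-1}$ is taken there to be positive definite, whereas its null space is spanned by $\mathbf 1$. That proof needs

$$\min_\theta\,(\mathbf y-\mathbf X\theta)'\Big(\bigotimes_k\mathbf G_k\Big)(\mathbf y-\mathbf X\theta)>0.$$

The null space of $\bigotimes_k\mathbf G_k$ is $V^\perp$. The requirement is therefore equivalent to nondegeneracy in an unconfounded model, and is never met in a confounded one. Thus Theorem 3.4 covers all data to which the original argument applies, and it also settles the confounded models.

The condition $\nu(0+)=0$ is no restriction on propriety. If it fails, then $\nu$ is monotone near the origin with a finite positive limit. For a correlation function as in Paulo (2005), $\boldsymbol\Sigma_k$ then tends to $(1-c)\mathbf I+c\mathbf{11}'$, where $c\in[0,1)$ is the limit of the correlation at short distances. This matrix is nonsingular, so Lemma 3.1 holds with $t_k\equiv1$, and the same proof gives propriety, even under (3.3).

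We do not address correlation functions so smooth that $\mathbf D_k$ is singular. They also lie outside Paulo's theorem.

## APPENDIX

**A.1. Standard facts.** The matrix results below can be found in Harville (1997) and Horn and Johnson (2013).

FACT 1. Products, inverses, positive definite square roots and spectral norms of Kronecker products are computed factor by factor. Also, $|\bigotimes_k\boldsymbol\Sigma_k|=\prod_k|\boldsymbol\Sigma_k|^{n/n_k}$.

FACT 2 (Cauchy–Schwarz). If $\boldsymbol\Sigma$ is positive definite and $\mathbf u\ne\mathbf 0$, then $\mathbf z'\boldsymbol\Sigma^{-1}\mathbf z\ge(\mathbf u'\mathbf z)^2/\mathbf u'\boldsymbol\Sigma\mathbf u$ for all $\mathbf z$.

FACT 3 (Hadamard). The determinant of a Gram matrix is at most the product of its diagonal entries. It is positive if the underlying vectors are linearly independent.

FACT 4. If $f$ is differentiable and strictly increasing on an interval, the substitution $x=f(\xi)$ is valid in integrals of nonnegative functions [Rudin (1987), Theorem 7.26].

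**A.2. Proof for Section 3.1.**

PROOF OF LEMMA 3.1. Write $\boldsymbol\Sigma_k=\mathbf{11}'+\nu\mathbf E$, where $\mathbf E\to\mathbf D_k$ as $\xi_k\to0$. For small $\xi_k$ the Sherman–Morrison formula gives

$$\nu\boldsymbol\Sigma_k^{-1}=\mathbf E^{-1}-\frac{\mathbf E^{-1}\mathbf{11}'\mathbf E^{-1}}{\nu+\mathbf 1'\mathbf E^{-1}\mathbf 1},$$

which has a finite limit by $\mathcal B2$. Hence (3.1) holds near the origin. Away from the origin it holds because $t_k$ is bounded below, while $\boldsymbol\Sigma_k$ and $\boldsymbol\Sigma_k^{-1}$ are continuous and tend to $\mathbf I$.

The part of (3.2) over $(0,\delta]$ is at most a constant times $\int_0^\delta\nu^{\varepsilon-1}\nu'\,d\xi=\nu(\delta)^\varepsilon/\varepsilon$, by Fact 4. The remaining part is finite by $\mathcal B3$. $\square$

**A.3. Proof for Section 3.2.**

PROOF OF PROPOSITION 3.2. The largest eigenvalue of $\boldsymbol\Sigma_k$ is at least 1, and the other $n_k-1$ are $\gtrsim t_k$ by (3.1). By Fact 1,

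$$|\boldsymbol\Sigma|\gtrsim\prod_kt_k^{\,n-n/n_k}\ge T^{n-m}.$$

For fixed $\mathbf u\in V$, Fact 1 and (3.1) give

$$\mathbf u'\boldsymbol\Sigma\mathbf u=\mathbf u'\Big[\bigotimes_k(\boldsymbol\Sigma_k-\mathbf{11}')\Big]\mathbf u\lesssim T. \tag{A.1}$$

The equality holds because any Kronecker product with a factor $\mathbf{11}'$ annihilates $V$. Next, (2.2) and Fact 2 show that

$$S^2\ge\frac{(\mathbf u'\mathbf y)^2}{\mathbf u'\boldsymbol\Sigma\mathbf u}\qquad\text{for every }\mathbf u\neq\mathbf 0\text{ with }\mathbf u'\mathbf X=0. \tag{A.2}$$

(a) Apply (A.1) and (A.2) to the vector $\mathbf u$ supplied by nondegeneracy to get $S^2\gtrsim T^{-1}$. Since $\|\boldsymbol\Sigma\|\le\operatorname{tr}\boldsymbol\Sigma=n$, we also have $\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X\ge\mathbf X'\mathbf X/n$.

(b) Fact 2 and (A.1), with $\mathbf u=\mathbf w$ and $\mathbf z=\mathbf X$, give $\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X\gtrsim T^{-1}$. All factors of $\mathbf w_k$ but the $k$th are orthogonal to $\mathbf 1$, so $\mathbf w_k'\boldsymbol\Sigma\mathbf w_k\lesssim T/t_k$. As $\mathbf w_k'\mathbf X=0$, (A.2) yields $S^2\gtrsim\max_kt_k/T\ge T^{1/r-1}$. $\square$

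**A.4. Proof for Section 3.3.**

PROOF OF PROPOSITION 3.3. For $\pi^{J1}$ let $\mathbf H=\mathbf I$. For $\pi^R$ let $\mathbf H=\boldsymbol\Sigma^{1/2}\mathbf Q\boldsymbol\Sigma^{1/2}$, the orthogonal projection onto $(\boldsymbol\Sigma^{-1/2}\mathbf X)^\perp$. Put $\mathbf M_k=\boldsymbol\Sigma^{-1/2}\dot{\boldsymbol\Sigma}^k\boldsymbol\Sigma^{-1/2}$. In both cases $\pi^2$ is the Gram determinant of the symmetric matrices $\mathbf H\mathbf M_k\mathbf H$, $0\le k\le r$, for the inner product $\operatorname{tr}\mathbf{AB}$.

We have $\mathbf M_0=\mathbf I$. For $k\ge1$, $\mathbf M_k$ is a Kronecker product of $\boldsymbol\Sigma_k^{-1/2}\dot{\boldsymbol\Sigma}_k\boldsymbol\Sigma_k^{-1/2}$ with identity matrices. Fact 3 and (3.1) therefore give

$$T^\varepsilon\pi\lesssim T^\varepsilon\prod_{k=1}^r\|\mathbf M_k\|\lesssim\prod_{k=1}^rt_k^{\varepsilon-1}\|\dot{\boldsymbol\Sigma}_k\|,$$

which is integrable by (3.2).

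For positivity, take $\boldsymbol\xi$ so small that every $\dot{\boldsymbol\Sigma}_k$ is nonzero, as $\mathcal B2$ permits. Suppose that $\sum_{j=0}^rc_j\mathbf H\mathbf M_j\mathbf H=\mathbf 0$. If $\mathbf v=\bigotimes_j\mathbf v_j$ is nonzero and orthogonal to $\mathbf X$, then $\mathbf H$ fixes $\boldsymbol\Sigma^{1/2}\mathbf v$. Evaluating the quadratic form at this vector and dividing by $\mathbf v'\boldsymbol\Sigma\mathbf v$, we obtain

$$c_0+\sum_{j=1}^rc_j\,\frac{\mathbf v_j'\dot{\boldsymbol\Sigma}_j\mathbf v_j}{\mathbf v_j'\boldsymbol\Sigma_j\mathbf v_j}=0.$$

Given $k\geq1$, fix nonzero $\mathbf v_j\perp\mathbf X_j$ for $j\ne k$. Since $r\ge2$, the identity holds for every $\mathbf v_k\neq\mathbf 0$, so $c_k\dot{\boldsymbol\Sigma}_k$ is a multiple of $\boldsymbol\Sigma_k$. But $\dot{\boldsymbol\Sigma}_k$ is nonzero with zero diagonal, while $\boldsymbol\Sigma_k$ has unit diagonal. Hence $c_k=0$ for all $k\geq 1$, and then $c_0=0$. By Fact 3, $\pi(\boldsymbol\xi)>0$. $\square$

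**A.5. Proofs for Section 3.4.**

PROOF OF THEOREM 3.4. Put $(s,\pi^*)=(1,\pi)$ if $\pi$ is $\pi^R$ or $\pi^{J1}$, and $(s,\pi^*)=(0,\pi^{J1})$ if $\pi=\pi^{J2}$. Proposition 3.2 gives a bound of the form

$$L^I\pi=|\boldsymbol\Sigma|^{-1/2}(\mathbf X'\boldsymbol\Sigma^{-1}\mathbf X)^{-s/2}(S^2)^{-b}\,\pi^*\lesssim T^\varepsilon\pi^*.$$

By Proposition 3.3, the integral of $L^I\pi$ is positive, and it is finite provided that $\varepsilon>0$.

In an unconfounded model,

$$2\varepsilon=2b-(n-m)=(m-2)+(2a-1)>0.$$

In a confounded model $n=2^r$ and $m=n/2$, so that

$$2\varepsilon=2b(1-1/r)-n/2+s.$$

If $r\ge3$, then $2b>n-2$ gives $2\varepsilon>(n-8)/6\ge0$. If $r=2$, then $2\varepsilon=a-3/2+s$, which is positive unless (3.3) holds. $\square$

PROOF OF PROPOSITION 3.6. If $\mathbf y$ is a multiple of $\mathbf X$, then $S^2=0$ and the integral over $\sigma^2$ already diverges. Assume that it is not.

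Let $1-\tau_k$ be the off-diagonal entry of $\boldsymbol\Sigma_k$. The matrix $\mathbf D_k$ is nonsingular with zero diagonal, so $\mathcal B2$ implies that $\tau_k(0+)=0$ and that $\tau_k'>0$ near the origin. In the orthonormal basis proportional to $(1,1)'$ and $(1,-1)'$, we have $\boldsymbol\Sigma_k=\operatorname{diag}(2-\tau_k,\tau_k)$. Thus $\boldsymbol\Sigma_k^{-1/2}\dot{\boldsymbol\Sigma}_k\boldsymbol\Sigma_k^{-1/2}$ differs by a multiple of $\mathbf I$ from $g_k\mathbf Z$, where

$$g_k=\frac{\tau_k'}{\tau_k(2-\tau_k)},\qquad \mathbf Z=\operatorname{diag}(-1,1).$$

The matrices $\mathbf I\otimes\mathbf I$, $\mathbf Z\otimes\mathbf I$ and $\mathbf I\otimes\mathbf Z$ are mutually orthogonal for the trace inner product. The Gram representation of Appendix A.4 therefore gives $\pi^{J1}=8|g_1g_2|$.

Now restrict attention to small $\boldsymbol\xi$ with $\tau_1<\tau_2<2\tau_1<1$. There $|\boldsymbol\Sigma|\lesssim\tau_1^4$ and $\pi^{J1}\gtrsim\tau_1^{-2}\tau_1'\tau_2'$. The vector $\mathbf w$ is an eigenvector of $\boldsymbol\Sigma$, and the three eigenvalues on $\mathbf w^\perp$ are at least $\tau_1$. Choosing $\theta$ in (2.2) with $\mathbf y-\mathbf X\theta\perp\mathbf w$ shows that $S^2\lesssim\tau_1^{-1}$. Since $b=a+1/2$, Fact 4 gives, for some $c>0$,

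$$\int L^I\pi^{J2}\,d\boldsymbol\xi\gtrsim\int_0^c\!\int_{\tau_1}^{2\tau_1}\tau_1^{-2}\,\tau_1^{a+1/2}\,\tau_1^{-2}\,d\tau_2\,d\tau_1=\int_0^c\tau^{a-5/2}\,d\tau.$$

The last integral diverges for $a\le3/2$. $\square$
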